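\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\rk}{rk}
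\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}

\title[Small Cohen--Macaulay modules do not descend]{Excellent factorial rings without small Cohen--Macaulay modules and the failure of descent from the completion in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the existence of a small Cohen--Macaulay module does not descend from the completion of an excellent local ring. In every dimension $\ge3$ and every characteristic, equal or mixed, we construct an excellent factorial local domain with an isolated singularity that has no nonzero finitely generated maximal Cohen--Macaulay module, although its completion has one of rank one. In equal characteristic there are three-dimensional examples of multiplicity four that do not even have a lim Cohen--Macaulay sequence. Thus $F$-finiteness cannot be weakened to excellence in the existence theorem for such sequences in characteristic $p$.

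The obstruction lies in the divisor class group. If a three-dimensional singularity has a small resolution whose exceptional curve is smooth of genus $g$, then the determinant of a maximal Cohen--Macaulay module of rank $r$ has degree at least $r(g-1)$ on that curve, whereas a module extended from a factorial ring has trivial determinant. The excellent factorial rings come from a variant of Heitmann's construction in which derivations control the formal fibres.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{small Cohen--Macaulay module} over a Noetherian local ring $R$ is a nonzero finitely generated module of depth $\dim R$. Hochster's conjecture on their existence \cite{Ho73,Ho75} is usually stated for complete rings, since a local domain that is not universally catenary cannot have such a module. The conjecture was recently disproved in characteristic zero. Anghel \cite{An} found section rings of complex surfaces without graded maximal Cohen--Macaulay modules; Chen \cite{Ch} proposed a local obstruction, and \cite{OAI} gave a complete local counterexample. Anghel and Chindea \cite{AC} then excluded even weakly lim Cohen--Macaulay sequences, in equal characteristic zero and, from dimension four on, in mixed characteristic.

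All these obstructions are visible on the completion. They leave open how the problem for a ring is related to the problem for its completion:
\begin{quote}
\emph{If $R$ is an excellent normal local domain and $\widehat R$ has a small Cohen--Macaulay module, does $R$ have one?}
\end{quote}
The hypotheses remove the evident difficulties. The completion is again a normal domain, so a module cannot live on only some of its branches. The ring $R$ is universally catenary with geometrically regular formal fibres, and it is a quotient of a Cohen--Macaulay ring \cite{Ka}.

We prove that the answer is negative in every dimension $\ge3$ and every characteristic, already for factorial rings with an isolated singularity (Theorems~\ref{thm:C} and \ref{thm:higher}). In equal characteristic the completion is a classical ring, the completed cone over the product of a curve and a projective space, and its small Cohen--Macaulay module has rank one. In characteristic $p$, no excellent local ring without a small Cohen--Macaulay module seems to appear in the literature. Every $F$-finite local domain has at least a lim Cohen--Macaulay sequence \cite{Ho17,BHM}, and Theorem~\ref{thm:C} shows that an excellent one need not.

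The proof has two independent parts. The first, Theorem~\ref{thm:A}, is a Riemann--Roch estimate on the exceptional curve of a small resolution. When this curve has genus at least two, it shows that no small Cohen--Macaulay module has trivial determinant. The second, Theorem~\ref{thm:B}, realizes the complete ring as the completion of an excellent factorial ring, over which every module has trivial determinant. Without the word ``excellent'' this second step is a theorem of Heitmann \cite{He93}, and we follow the plan of his construction. The difference is that each element we adjoin involves new parameters, and differentiating with respect to them proves factoriality and geometric regularity at once. The rings so obtained have no canonical module. For rings essentially of finite type over a field the question is not decided here (Remark~\ref{rem:limits}).

Section~\ref{sec:statements} contains the statements, and Sections~\ref{sec:proofA} and \ref{sec:proofB} prove the two general theorems. Section~\ref{sec:example} gives the three-dimensional example, Section~\ref{sec:higher} treats higher dimension and mixed characteristic, and Section~\ref{sec:remarks} discusses the scope of the method.

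\section{Statements}\label{sec:statements}

We write $\ell$ for length, possibly infinite, and $\fc$ for the cardinality of the continuum. A homomorphism of Noetherian rings is \emph{regular} if it is flat with geometrically regular fibres.

\subsection*{The degree of a bundle}
Let $(T,\fn,k)$ be a Noetherian local ring and $X\to\Spec T$ a proper morphism, with $X$ regular and integral. Assume that the reduced closed fibre is a smooth geometrically connected curve $C$ of genus $g$ over $k$, of codimension two in $X$. Put $U=X\smallsetminus C$. If $\cE$ is a vector bundle on $U$, then $\det\cE$ extends uniquely to a line bundle on $X$. The degree of this extension on $C$ is denoted by $\deg\cE$.

\begin{theorem}\label{thm:A}
For every vector bundle $\cE$ of rank $r$ on $U$,
\[
\ell_T\,H^1(U,\cE)\ \ge\ r(g-1)-\deg\cE .
\]
\end{theorem}

\subsection*{Factorial rings with a given completion}
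We say that a ring $T$ has \emph{enough derivations} if $|T|=\fc$ and there are elements $\lambda_i\in T$ and derivations $\partial_i\colon T\to T$, indexed by a set $I$ of cardinality $\fc$, such that $\partial_i\lambda_j=\delta_{ij}$ and each element of $T$ is killed by all but countably many $\partial_i$.

For example, every nonzero ring $\CC[[z_1,\dots,z_m]]/(f_1,\dots,f_s)$ has enough derivations. Take a transcendence basis $(\lambda_i)$ of $\CC$ over a countable field containing the coefficients of the $f_j$, and let $\partial/\partial\lambda_i$ act on coefficients.

\begin{theorem}\label{thm:B}
Let $T$ be a complete normal local domain of dimension $\ge2$ with enough derivations. If $T$ has mixed characteristic $(0,p)$, assume that $p$ has order one at every height-one prime containing it. Then $T$ is the completion of an excellent factorial local domain.
\end{theorem}

\subsection*{The failure of descent}
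Let $R$ be a Noetherian local domain with a system of parameters $\mathbf z$. For a finitely generated module $N$ put
\[
h(\mathbf z;N)=\sum_{i\ge1}\ell\,H_i(\mathbf z;N),
\]
where $H_i$ is Koszul homology, and let $\nu(N)$ be the minimal number of generators. A sequence of finitely generated modules $N_j$ of positive rank is \emph{lim Cohen--Macaulay} if $h(\mathbf z;N_j)/\nu(N_j)\to0$ for some, equivalently every, $\mathbf z$ \cite{BHM}. A small Cohen--Macaulay module gives a constant such sequence.

\begin{theorem}\label{thm:C}
Let $g\ge2$. In equal characteristic zero, and in each prime characteristic, there is a three-dimensional excellent factorial local domain $(R,\fm)$ of multiplicity four, with an isolated singularity, such that:

\textup{(i)} $\widehat R$ is a normal domain with a small Cohen--Macaulay module of rank one;

\textup{(ii)} $\ell\,H^2_\fm(N)\ge(g-1)\rk N$ for every finitely generated $R$-module $N$, so that $R$ has no small Cohen--Macaulay module;

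\textup{(iii)} if $g\ge30$, then $R$ has no lim Cohen--Macaulay sequence.

\noindent In characteristic zero the residue field can be taken to be $\CC$.
\end{theorem}

\begin{corollary}\label{cor:etale}
For $R$ as in Theorem~\ref{thm:C}, some local essentially \'etale $R$-algebra with the same residue field has a small Cohen--Macaulay module. Hence the existence of such modules is not an \'etale-local property of excellent normal rings.
\end{corollary}

\begin{remark}[earlier work]\label{rem:earlier}
Lower bounds for second local cohomology, linear in the rank, were obtained from Riemann--Roch on an exceptional surface in \cite{Ch,AC}; Theorem~\ref{thm:A} is an analogue for an exceptional curve. For graded modules over the complex cones of Section~\ref{sec:example}, the resulting restriction on determinants also follows from \cite[Prop.~2.6]{An} (Remark~\ref{rem:graded}). The use of divisor classes to keep a module from descending is due to Weston \cite{We}, and Wiegand \cite{Wi} combined it with Heitmann's theorem. Factorial rings without a canonical module were constructed by Ogoma \cite{Og}, and excellent ones with particular completions are found in \cite{Ni}. Refinements of Heitmann's method aimed at excellence are given in \cite{Lo,BMSW}.
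\end{remark}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

Let $\cM$ be the double dual of a coherent extension of $\cE$ to $X$. It is reflexive and $\cM|_U=\cE$. The sheaf $\cD=(\bigwedge^r\cM)^{\vee\vee}$ is invertible because $X$ is regular, so $\deg\cE=\deg(\cD|_C)$. Let $\cF$ be the quotient of $\cM|_C$ by its torsion.

The local ring of $X$ at the generic point of $C$ is regular of dimension two, so $\cM$ is free there. Hence $\cF$ is a vector bundle of rank $r$ on $C$, and the natural map $\bigwedge^r(\cM|_C)\to\cD|_C$ is generically an isomorphism. The surjection $\bigwedge^r(\cM|_C)\to\det\cF$ has torsion kernel, so we obtain a nonzero map $\det\cF\to\cD|_C$. Therefore $\deg\cF\le\deg\cE$, and Riemann--Roch gives
\begin{equation}\label{eq:rr}
h^1(C,\cF)\ \ge\ -\chi(C,\cF)\ \ge\ r(g-1)-\deg\cE .
\end{equation}

Since the closed fibre is a curve, the theorem on formal functions shows that $H^2(X,-)$ vanishes on coherent sheaves. The surjection $\cM\to\cF$ thus induces a surjection $H^1(X,\cM)\to H^1(C,\cF)$. On the other hand, the reflexive sheaf $\cM$ has depth $\ge2$ at every point of $C$. So $H^1_C(X,\cM)=0$, and $H^1(X,\cM)\to H^1(U,\cE)$ is injective. Consequently $H^1(C,\cF)$ is a subquotient of the $T$-module $H^1(U,\cE)$, and \eqref{eq:rr} proves the theorem. \qed

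\section{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

\subsection*{Regular homomorphisms}
We use Andr\'e's theorem \cite[Suppl., Thm.~30]{And}: a homomorphism $A\to B$ of Noetherian rings is regular if and only if the Andr\'e--Quillen homology $H_1(A,B,E)$ vanishes for every $B$-module $E$.

\begin{lemma}\label{lem:regular}
Let $A\to B$ be a homomorphism of Noetherian rings.

\textup{(i)} Suppose that $A\to B$ is regular, that $w\in B$, and that $\partial w$ is a unit for some $A$-derivation $\partial\colon B\to B$. Then $A[W]\to B$, $W\mapsto w$, is regular.

\textup{(ii)} If $A$ is the union of a chain of Noetherian subrings $A_\alpha$ with $A_\alpha\to B$ regular, then $A\to B$ is regular.
\end{lemma}

\begin{proof}
(i) The Jacobi--Zariski sequence contains
\[
0=H_1(A,B,E)\to H_1(A[W],B,E)\to E\to\Omega_{B/A}\otimes_BE ,
\]
where the last map is $e\mapsto dw\otimes e$. The derivation $(\partial w)^{-1}\partial$ gives a left inverse of this map. Hence $H_1(A[W],B,E)=0$.

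(ii) Andr\'e--Quillen homology commutes with filtered colimits.
\end{proof}

\subsection*{Admissible pairs}
Let $\fn$ be the maximal ideal of $T$, let $K$ be its fraction field, and let $\cP$ be the set of its height-one primes. For a subfield $L\subset K$ and $P\in\cP$ put $L_P=L\cap T_P$. This is either $L$ or a discrete valuation ring of $L$.

An \emph{admissible pair} $(L,\Pi)$ consists of a subfield $L\subset K$ and a set $\Pi$ of nonzero elements of $L\cap\fn$ such that:
\begin{enumerate}
\item[(a)] each $P\in\cP$ contains at most one element of $\Pi$;
\item[(b)] each element of $L^\times$ has the form $\varepsilon\prod_{\pi\in\Pi}\pi^{e_\pi}$, with $\varepsilon\in T^\times$ and integers $e_\pi$ almost all zero;
\item[(c)] $L_P\to T_P$ is regular for every $P\in\cP$.
\end{enumerate}

Each $\pi\in\Pi$ lies in some $P\in\cP$. By (a), the exponents in (b) are therefore unique, and the element lies in $T$ exactly when they are all nonnegative. Thus the \emph{ring of the pair}, $B=L\cap T$, is a factorial domain with fraction field $L$, and $\Pi$ represents its prime elements. It has the unique maximal ideal $B\cap\fn$.

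If $\pi\in P$, then $P\cap B=\pi B$ and $L_P=B_{\pi B}$; moreover $\ord_P\pi=1$, because $T_P/\pi T_P$ is regular by (c). If $P\cap\Pi=\emptyset$, then $P\cap B=0$ and $L_P=L$. In particular, elements of $B$ with greatest common divisor $1$ lie in no common $P\in\cP$.

An \emph{extension} of $(L,\Pi)$ is an admissible pair $(L',\Pi')$ with $L\subset L'$ and $\Pi\subset\Pi'$. We call it \emph{finitely generated} if the field extension $L'/L$ is. By Lemma~\ref{lem:regular}(ii), the union of a chain of admissible pairs is admissible.

There is a countable admissible pair. In equal characteristic take the prime field and $\Pi=\emptyset$, and in mixed characteristic take $(\QQ,\{p\})$. Condition (c) holds because prime fields are perfect and, in the second case, by the hypothesis on $p$.

\begin{lemma}\label{lem:step}
Let $(L,\Pi)$ be admissible, with ring $B$ and $|L|<\fc$. Let $a,b\in B$ have greatest common divisor $1$, with $b\ne0$, and let $u_0,v_0\in T$ satisfy $c:=au_0+bv_0\in B$. Let $J\subset T$ be an ideal contained in no $P\in\cP$. Then there are $t\in J$ and a finitely generated extension of $(L,\Pi)$ whose ring contains
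\[
u=u_0+bt\qquad\text{and}\qquad v=v_0-at .
\]
\end{lemma}

\begin{proof}
By prime avoidance there are $t_1,t_2\in J$ lying in no common $P\in\cP$. Fewer than $\fc$ of the derivations are nonzero on some element of $B\cup\{u_0,v_0,t_1,t_2\}$. Choose $i\ne j$ such that $\partial_i$ and $\partial_j$ kill this set; their extensions to $K$ then kill $L$. Put
\[
t=\lambda_it_1+\lambda_jt_2,\qquad L'=L(u).
\]
The field $L'$ contains $v=(c-au)/b$, and
\begin{equation}\label{eq:der}
(\partial_iu,\partial_ju)=(bt_1,bt_2),\qquad(\partial_iv,\partial_jv)=(-at_1,-at_2).
\end{equation}

\emph{Condition} (c). For $P\in\cP$ put $w_P=u$ if $b\notin P$, and $w_P=v$ if $b\in P$. In the second case $a\notin P$, so in both cases $L[w_P]=L[u]$. By \eqref{eq:der}, one of $\partial_iw_P$ and $\partial_jw_P$ is a unit of $T_P$. Lemma~\ref{lem:regular}(i) shows that
\[
L_P[W]\to T_P,\qquad W\mapsto w_P,
\]
is regular. Being flat, this map is injective, so $u$ is transcendental over $L$. By going down, the contraction $\fq_P$ of $PT_P$ to $L_P[w_P]$ has height at most one. Hence $L_P[w_P]_{\fq_P}$ is $L'$ or a discrete valuation ring of $L'$. It is dominated by $T_P$, so it equals $L'_P$. This proves (c) for $L'$.

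\emph{The new prime elements.} Let $\pi\in\Pi$ and $P\ni\pi$. Then $\fq_P$ contains $\pi$, so $\fq_P=\pi L_P[w_P]$. Both $L_P=B_{\pi B}$ and $w_P$ depend only on $\pi$. Hence so does $L'_P$. Since $\ord_P\pi=1$, the valuations $\ord_P$ with $P\ni\pi$ all have the same restriction to $L'$, which we call $\ord_\pi$.

For a monic irreducible polynomial $f\in L[W]$ put
\[
f^*=f(u)\prod_{\pi\in\Pi}\pi^{-\ord_\pi f(u)} .
\]
The product is finite, since $f(u)$ has finitely many zeros and poles on $\Spec T$. If $P$ meets $\Pi$, then $\ord_Pf^*=0$. If $P$ does not meet $\Pi$, then $L[u]\subset T_P$, so $\ord_Pf^*\ge0$. As $T$ is normal, $f^*\in T$. Let $\Pi'$ consist of $\Pi$ and of those $f^*$ that are not units of $T$.

A prime $P$ meeting $\Pi$ contains no $f^*$. A prime $P$ not meeting $\Pi$ contains at most one, since two distinct monic irreducible polynomials generate the unit ideal of $L[u]\subset T_P$. This is (a). Finally, $L'^\times$ is generated by $L^\times$ and the elements $f^*$, which gives (b).
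\end{proof}

\begin{lemma}\label{lem:tasks}
Let $(L,\Pi)$ be admissible, with ring $B$ and $|L|<\fc$.

\textup{(i)} If $u_0\in T$ and $J\subset T$ is an ideal of height $\ge2$, there is a finitely generated extension whose ring meets $u_0+J$.

\textup{(ii)} If $a_1,\dots,a_m,c\in B$ and $c\in(a_1,\dots,a_m)T$, there is a finitely generated extension whose ring $B'$ satisfies $c\in(a_1,\dots,a_m)B'$.
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:step} with $a=0$, $b=1$ and $v_0=0$.

For (ii) we use induction on $m$, and we may assume that all $a_i$ are nonzero. If $m=1$, then $c/a_1\in L\cap T=B$. Let $m\ge2$. The greatest common divisor of the $a_i$ divides $c$ in $T$, hence in $B$, so we may assume that it is $1$. Put
\[
a=\gcd(a_1,\dots,a_{m-1}),\qquad b=a_m,\qquad J=(a_1/a,\dots,a_{m-1}/a)T .
\]
The ideal $J$ lies in no $P\in\cP$, and $c=au_0+bv_0$ with $u_0\in J$ and $v_0\in T$. Lemma~\ref{lem:step} gives an extension whose ring contains elements $u,v$ with $c=au+bv$ and $u\in J$. Apply the induction hypothesis to $u$ and the $m-1$ generators of $J$.
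\end{proof}

\subsection*{Conclusion}
There are $\fc$ pairs $(u_0,J)$ as in Lemma~\ref{lem:tasks}(i), and $\fc$ finite tuples $(a_1,\dots,a_m,c)$ in $T$ with $c\in(a_1,\dots,a_m)T$. List all of them in a sequence indexed by the ordinals $\alpha<\fc$, with each item occurring $\fc$ times, hence cofinally.

Starting from a countable admissible pair, we build a chain $(L_\alpha,\Pi_\alpha)$, taking unions at limit ordinals. At step $\alpha$ we apply Lemma~\ref{lem:tasks} to the $\alpha$th item, unless it is a tuple whose entries do not all lie in $L_\alpha$, in which case we do nothing. The lemma applies because $|L_\alpha|\le\max(\aleph_0,|\alpha|)<\fc$. Let $(L,\Pi)$ be the union of the chain, let $R=L\cap T$, and let $\fm=R\cap\fn$. Then $R$ is factorial, and
\begin{align}
&R\to T/J\ \text{is surjective for every ideal $J\subset T$ of height $\ge2$},\label{eq:onto}\\
&\mathfrak aT\cap R=\mathfrak a\ \text{for every finitely generated ideal $\mathfrak a\subset R$}.\label{eq:closed}
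\end{align}

We now argue as in \cite[Prop.~1]{He94}. By \eqref{eq:closed}, ascending chains of finitely generated ideals of $R$ are stationary, so $R$ is Noetherian. If $J$ has height $\ge2$, then \eqref{eq:onto} for $J^2$ gives $J=(J\cap R)T+J^2$, so
\begin{equation}\label{eq:extended}
J=(J\cap R)T
\end{equation}
by Nakayama's lemma. In particular $\fn=\fm T$. The maps $R/\fm^s\to T/\fn^s$ are then bijective by \eqref{eq:onto} and \eqref{eq:closed}, and $\widehat R=T$.

It remains to prove excellence. For $P\in\cP$ the map $R_{P\cap R}=L_P\to T_P$ is regular by (c). This takes care of the local rings of the formal fibres at all primes of $T$ of height $\le1$. Let $\mathfrak Q$ be a prime of height $\ge2$ and $\fq=\mathfrak Q\cap R$. By \eqref{eq:extended} and \eqref{eq:onto},
\[
T_{\mathfrak Q}/\fq T_{\mathfrak Q}=\kappa(\mathfrak Q)=\kappa(\fq).
\]
Hence all formal fibres of $R$ are geometrically regular. Since $\widehat R$ is a domain, $R$ is universally catenary \cite[Thm.~31.6]{Mat}. A Noetherian local ring with these two properties is excellent \cite[(7.8.3)]{EGA}. \qed

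\section{The example}\label{sec:example}

\subsection*{The cone and its small resolution}
Let $k_0$ be the algebraic closure of a prime field, and let $k=k_0(\lambda_i:i\in I)$ be a purely transcendental extension with $|I|=\fc$. In characteristic zero we may instead take $k=\CC$, with a transcendence basis $(\lambda_i)$. In either case each element of $k$ is killed by all but finitely many of the derivations $\partial_i=\partial/\partial\lambda_i$.

Let $C$ be the base change to $k$ of a hyperelliptic curve of genus $g\ge2$ over $k_0$. Let $\varphi\colon C\to\PP^1$ be the double cover, $A=\varphi^*\cO(1)$, and $x_0,x_1\in H^0(C,A)$ the pulled-back coordinates. Choose a line bundle $\cL$ of degree $g-1$, defined over $k_0$ and outside the theta divisor, so that $H^0(C,\cL)=H^1(C,\cL)=0$.

For use in Section~\ref{sec:higher} we allow any $n\ge3$. Put $V=Ay_1\oplus\dots\oplus Ay_{n-1}$ and
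\[
S=\bigoplus_{t\ge0}H^0(C,\Sym^tV)=\bigoplus_{t\ge0}H^0(C,A^t)\otimes_kk[y_1,\dots,y_{n-1}]_t .
\]
This is the section ring of $Y=C\times\PP^{n-2}$ with respect to $H=A\boxtimes\cO(1)$. Let $(T,\fn)$ be its completion at the vertex, and let $U$ be the punctured spectrum of $T$.

\begin{lemma}\label{lem:cone}
\textup{(i)} $T$ is a normal domain of dimension $n$ and multiplicity $2(n-1)$, and it has enough derivations.

\textup{(ii)} There is a proper morphism $X\to\Spec T$, with $X$ regular and integral of dimension $n$, which is an isomorphism over $U$ and has reduced closed fibre $C$.

\textup{(iii)} $T$ has a small Cohen--Macaulay module of rank one.
\end{lemma}

\begin{proof}
(i) The section ring $S$ is normal of dimension $n$ and of finite type over $k$, so $T$ is a normal domain. As $H$ is ample and globally generated, $S$ is finite over $k[S_1]$. So $S_+$ is integral over the ideal $S_1S$, and the multiplicity is $H^{n-1}=2(n-1)$. Since $S$ is defined over $k_0$, the $\partial_i$ act on the coefficients of $T=\prod_tS_t$. An element of $T$ has countably many coefficients, and $|T|=\fc^{\aleph_0}=\fc$.

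(ii) Let $X_0=\mathbf{Spec}_C\Sym V$, the total space of $V^\vee$. As $V$ is globally generated, $X_0$ is closed in $C\times\Spec\Sym H^0(C,V)$. Hence $X_0\to\Spec S$ is proper, and the preimage of the vertex is the zero section. The complement of the zero section is the $\mathbb G_m$-bundle over $Y$ attached to $H$, which is the punctured cone. Put $X=X_0\times_{\Spec S}\Spec T$. Its closed points lie on $C$, where its completed local rings are those of $X_0$. Thus $X$ is regular of dimension $n$, and it is connected because $C$ is.

(iii) By the K\"unneth formula, the intermediate cohomology of $(\cL\otimes A^t)\boxtimes\cO(t)$ on $Y$ is made up of
\[
H^1(\cL\otimes A^t)\otimes H^0(\cO(t))\qquad\text{and}\qquad H^0(\cL\otimes A^t)\otimes H^{n-2}(\cO(t)).
\]
Both vanish for all $t$, since $H^1(\cL\otimes A^t)=0$ for $t\ge0$ and $H^0(\cL\otimes A^t)=0$ for $t\le0$. By the usual comparison of sheaf cohomology and local cohomology \cite[\S5]{GW}, the rank-one module $\bigoplus_tH^0(C,\cL\otimes\Sym^tV)$ has depth $n$. So does its completion.
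\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(i)} and \textup{(ii)}]
Take $n=3$, and let $R$ be an excellent factorial local domain with $\widehat R=T$, given by Theorem~\ref{thm:B}. By Lemma~\ref{lem:cone} it has multiplicity four and satisfies (i). Its singularity is isolated, by flat descent of regularity from $U$.

Let $N$ be a finitely generated $R$-module of rank $r$. The map $N\to N^{**}$ has kernel of dimension $\le2$ and cokernel of dimension $\le1$, so it is surjective on $H^2_\fm$ (as in \cite[Cor.~2.3]{AC}). We may therefore assume that $N$ is reflexive. Then $M=N\otimes_RT$ is reflexive. It defines a vector bundle $\cE$ on $U$, because the local rings of $U$ are regular of dimension $\le2$.

Since $R$ is factorial, $(\bigwedge^rN)^{**}\cong R$. By flat base change $\det\cE$ is trivial, so $\deg\cE=0$. Theorem~\ref{thm:A} now gives
\[
\ell_R\,H^2_\fm(N)=\ell_T\,H^2_\fn(M)=\ell_T\,H^1(U,\cE)\ \ge\ r(g-1).
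\]
A small Cohen--Macaulay module over the domain $R$ would have $r>0$ and $H^2_\fm=0$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:etale}]
The module of Lemma~\ref{lem:cone}(iii) is locally free on $U$. By Elkik's theorem \cite[Thm.~3]{El}, every finitely generated $\widehat R$-module that is locally free on the punctured spectrum is extended from the henselization of $R$. It is therefore extended from a local \'etale neighbourhood with residue field $k$. This neighbourhood has completion $T$, so the module over it has depth three.
\end{proof}

\subsection*{Lim Cohen--Macaulay sequences}
Keep $n=3$. The ring $T$ is finite over the completed quadric cone
\[
Q=k[[x_0y_1,\,x_0y_2,\,x_1y_1,\,x_1y_2]].
\]
Put $\fp=(x_0y_1,x_0y_2)$ and $\fp'=(x_0y_1,x_1y_1)$. Dutta, Hochster and McLaughlin \cite{DHM} constructed a $Q$-module $D$ of length $15$ and finite projective dimension for which the additive function
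\[
\chi(E)=\sum_i(-1)^i\,\ell\,\Tor_i^Q(D,E)
\]
on finitely generated $Q$-modules satisfies $\chi(Q/\fp')=-1$. Foxby's vanishing theorem \cite{Fo} gives $\chi(E)=0$ whenever $\dim E\le1$. We shall pull the resolution of $D$ back to $T$. Complexes of length three with finite-length homology and negative Euler characteristic, like the one so obtained, were first found by Roberts \cite{Ro}.

\begin{lemma}\label{lem:chi}
For every finitely generated $R$-module $N$ one has $\chi(N\otimes_RT)=(29-g)\rk N$.
\end{lemma}

\begin{proof}
The divisor of $x_0y_1$ is the sum of the planes defined by $\fp$ and $\fp'$. Since $\chi(Q/x_0y_1Q)=0$, we get $\chi(Q/\fp)=1$. The decomposition $\varphi_*\cO_C=\cO\oplus\cO(-g-1)$ and multiplication by $x_0^{g+1}$ identify the $Q$-module $T$ with $Q\oplus\fp^{(g+1)}$. Hence
\[
\chi(T)=2\chi(Q)-(g+1)\chi(Q/\fp)=29-g .
\]
Now take a filtration of $N$ with quotients $R/\fq$, $\fq$ prime. Exactly $\rk N$ of these primes are zero. If $\fq$ has height one, it is principal, so $\chi(T/\fq T)=\chi(T)-\chi(T)=0$. If $\fq$ has height $\ge2$, then $\dim T/\fq T\le1$ and again $\chi(T/\fq T)=0$.
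\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}\textup{(iii)}]
The estimate below is the usual acyclicity argument for lim Cohen--Macaulay sequences; compare \cite{BHM}. Let $F$ be the minimal free resolution of $D$, tensored with $T$. It lies in degrees $0,\dots,3$. Let $\beta$ be its total rank, and let $\mathbf z$ be a system of parameters of $R$.

The complex $F$ is locally split exact on $U$, so its endomorphisms up to homotopy form a module of finite length. Choose $s$ such that each element of $\mathbf z^s=(z_1^s,z_2^s,z_3^s)$ acts null-homotopically on $F$. Then $F[3]$ is a direct summand of $F\otimes K(\mathbf z^s)$, where $K$ denotes the Koszul complex.

Let $N$ have rank $r$, and put $M=N\otimes_RT$. In the spectral sequence
\[
H_a\bigl(F\otimes H_b(\mathbf z^s;M)\bigr)\ \Longrightarrow\ H_{a+b}\bigl(F\otimes K(\mathbf z^s)\otimes M\bigr),
\]
every nonzero term of total degree $\ge4$ has $b\ge1$. Moreover $K(\mathbf z^s)$ is, in the derived category, an iterated extension of $s^3$ copies of $K(\mathbf z)$. Together with Lemma~\ref{lem:chi}, this gives
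\[
(g-29)\,r=-\chi(M)\ \le\ \sum_{i\ge1}\ell\,H_i(F\otimes M)\ \le\ \beta\,h(\mathbf z^s;N)\ \le\ \beta s^3\,h(\mathbf z;N).
\]
Serre's formula for the multiplicity $e(\mathbf z)$ gives $\nu(N)\le\ell(N/\mathbf zN)\le e(\mathbf z)r+h(\mathbf z;N)$. For $g\ge30$ we conclude that
\[
\nu(N)\ \le\ \bigl(1+e(\mathbf z)\beta s^3\bigr)\,h(\mathbf z;N).
\]
The constant does not depend on $N$, so there is no lim Cohen--Macaulay sequence.
\end{proof}

\section{Higher dimension and mixed characteristic}\label{sec:higher}

\begin{theorem}\label{thm:higher}
Let $n\ge3$. In equal characteristic zero, in each prime characteristic $p$, and in each mixed characteristic $(0,p)$, there is an excellent factorial local domain of dimension $n$, with an isolated singularity, which has no small Cohen--Macaulay module and whose completion has one of rank one.
\end{theorem}

We use the sections
\[
s_i=x_0y_i+x_1y_{i+1}\in H^0(C,V)\qquad(1\le i\le n-2).
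\]
Since $x_0$ and $x_1$ have no common zero, these sections are linearly independent at every point of $C$. Locally on $C$ they are thus part of a system of linear coordinates on the fibres of $X_0\to C$.

\begin{proof}[Proof in equal characteristic]
Let $T$ and $X$ be as in Lemma~\ref{lem:cone}, and let $R$ be given by Theorem~\ref{thm:B}. We only have to show that $R$ has no small Cohen--Macaulay module. Suppose that $N$ is one, of rank $r>0$, and put $M=N\otimes_RT$. By the Auslander--Buchsbaum formula, $M$ defines a vector bundle $\cE$ on the regular scheme $U$. Its determinant is trivial because $R$ is factorial.

Let $X'\subset X$ be the zero scheme of the $n-3$ elements $\mathbf s=(s_2,\dots,s_{n-2})$. It is regular of dimension three, contains $C$, and is connected. The scheme $U'=X'\smallsetminus C$ is the punctured spectrum of $T/\mathbf sT$. It contains no closed point of $X'$, so it has dimension at most two. Therefore $\mathbf s$ is part of a system of parameters of $T$, and $M/\mathbf sM$ has depth three. Theorem~\ref{thm:A} on $X'$ gives
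\[
0=\ell\,H^2_\fn(M/\mathbf sM)=\ell\,H^1(U',\cE|_{U'})\ \ge\ r(g-1)>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof in mixed characteristic]
Take $k_0=\overline{\mathbb F}_p$, $k=k_0(\lambda_i:i\in I)$ and $g=2$, so that $A=\omega_C$. Let $\Lambda_0$ be the ring of Witt vectors of $k_0$, and let $\Lambda$ be the completion of $\Lambda_0[\lambda_i:i\in I]_{(p)}$. This is a complete discrete valuation ring of cardinality $\fc$, with uniformizer $p$ and residue field $k$. The derivations $\partial/\partial\lambda_i$ extend to $\Lambda$ by continuity, and each element is killed by all but countably many of them.

Lift the curve, the line bundle $\cL$ and the canonical sections $x_0,x_1$ from $k_0$ to $\Lambda_0$. Let $\cC$ be the base change of the lifted curve to $\Lambda$, and keep the notation $V$, $\cL$, $s_i$ for the lifted objects. Put
\[
T_1=\prod_{t\ge0}H^0(\cC,\Sym^tV),\qquad M_1=\prod_{t\ge0}H^0(\cC,\cL\otimes\Sym^tV).
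\]
Then $T_1$ is a complete local ring of dimension $n+1$, and $M_1$ is a finite $T_1$-module. As in Lemma~\ref{lem:cone}(ii), the total space of $V^\vee$ gives a regular scheme $X_1$ of dimension $n+1$, proper over $T_1$. The map $X_1\to\Spec T_1$ is an isomorphism away from the zero section $\cC$.

Let $X\subset X_1$ be the divisor $p=s_1$. It meets $\cC$ exactly in $C$. At each closed point, $p,s_1,\dots,s_{n-2}$ are part of a regular system of parameters of $X_1$. Hence $X$ is regular and integral of dimension $n$, the divisor of $p$ on $X$ is reduced, and $s_2,\dots,s_{n-2}$ cut out a regular subscheme $X'\subset X$ of dimension three. The open set $U=X\smallsetminus C$ is the punctured spectrum of $T_1/(p-s_1)$. Define
\[
T=\Gamma(X,\cO_X)=\Gamma(U,\cO_U).
\]
This is a normal domain, finite over $T_1$, hence a complete local ring. It has dimension $n$, residue field $k$ and punctured spectrum $U$.

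The $\partial_i$ act on $T_1$ and kill $p-s_1$, so they act on $\cO_U$ and on $T$. Each element of $T$ is a quotient of two elements in the image of $T_1$. Thus $T$ has enough derivations, and Theorem~\ref{thm:B} gives an excellent factorial ring $R$ with $\widehat R=T$. The argument used in equal characteristic, applied to the present $X'$, shows that $R$ has no small Cohen--Macaulay module.

Finally, $M_1$ has no $p$-torsion. Since $H^1(C,\cL\otimes\Sym^tV)=0$ for $t\ge0$, the quotient $M_1/pM_1$ is the module of Lemma~\ref{lem:cone}(iii). Hence $M_1$ has depth $n+1$, and $M=M_1/(p-s_1)M_1$ has depth $n$. In particular $M=\Gamma(U,\widetilde M)$, so $M$ is a $T$-module. On $U$ it is the pull-back of $\cL$. It is therefore a small Cohen--Macaulay $T$-module of rank one.
\end{proof}

\section{Remarks}\label{sec:remarks}

\begin{remark}[the range of the degree]\label{rem:graded}
Let $T$ be the three-dimensional cone of Section~\ref{sec:example}. The curve $C\subset X$ has normal bundle $A^{-1}\oplus A^{-1}$, so $\omega_T$ has degree $2g+2$. Applying Theorem~\ref{thm:A} to a small Cohen--Macaulay module $M$ and to its canonical dual $M^\dagger=\operatorname{Hom}_T(M,\omega_T)$ gives
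\[
g-1\ \le\ \frac{\deg M}{\rk M}\ \le\ g+3 .
\]
The two ends are attained by the module of Lemma~\ref{lem:cone}(iii) and its dual. For graded modules over $\CC$ the same interval follows from the identity of \cite[Prop.~2.6]{An}. That identity bounds the distance, modulo $H$, from $c_1/\!\rk$ to $K_Y/2$ in terms of $H^2$ and the signature of $Y$; here these are $4$ and $0$.
\end{remark}

\begin{remark}[what remains open]\label{rem:limits}
If $M$ has rank $r$, the determinant of $M\oplus M^\dagger$ is $r$ times the canonical class. So the determinant obstruction disappears as soon as the canonical module descends, and none of our rings has a canonical module. In particular they are not essentially of finite type over a field. In characteristic $p$ they are not $F$-finite, since $F$-finite rings are quotients of regular rings \cite[Rem.~13.6]{Ga}; their residue fields have infinite $p$-degree. We do not know whether small Cohen--Macaulay modules descend from the completion for normal local domains in either of these two classes. Nor do our examples bear on Hochster's conjecture for complete rings, since each of the completions has such a module.
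\end{remark}

\begin{thebibliography}{BMSW}

\bibitem[And]{And} M. Andr\'e, \emph{Homologie des alg\`ebres commutatives}, Grundlehren Math. Wiss. 206, Springer, 1974.

\bibitem[An]{An} C. Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[AC]{AC} C. Anghel and F. Chindea, \emph{Nonexistence of weakly lim Cohen--Macaulay sequences}, arXiv:2612.22899.

\bibitem[BHM]{BHM} B. Bhatt, M. Hochster and L. Ma, \emph{Lim Cohen--Macaulay sequences of modules}, preprint, 2024.

\bibitem[BMSW]{BMSW} J. Bryk, S. Mapes, C. Samuels and G. Wang, \emph{Constructing almost excellent unique factorization domains}, Comm. Algebra 33 (2005), 1321--1336.

\bibitem[Ch]{Ch} L. Chen, \emph{A local cohomology obstruction to small Cohen--Macaulay modules}, arXiv:2609.24142.

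\bibitem[DHM]{DHM} S. P. Dutta, M. Hochster and J. E. McLaughlin, \emph{Modules of finite projective dimension with negative intersection multiplicities}, Invent. Math. 79 (1985), 253--291.

\bibitem[El]{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973), 553--603.

\bibitem[Fo]{Fo} H.-B. Foxby, \emph{The MacRae invariant}, in: Commutative Algebra (Durham, 1981), London Math. Soc. Lecture Note Ser. 72, 1982, 121--128.

\bibitem[Ga]{Ga} O. Gabber, \emph{Notes on some $t$-structures}, in: Geometric Aspects of Dwork Theory, de Gruyter, 2004, 711--734.

\bibitem[GW]{GW} S. Goto and K. Watanabe, \emph{On graded rings, I}, J. Math. Soc. Japan 30 (1978), 179--213.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES 24 (1965).

\bibitem[He93]{He93} R. C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. 337 (1993), 379--387.

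\bibitem[He94]{He94} R. C. Heitmann, \emph{Completions of local rings with an isolated singularity}, J. Algebra 163 (1994), 538--567.

\bibitem[Ho73]{Ho73} M. Hochster, \emph{Cohen--Macaulay modules}, in: Conference on Commutative Algebra, Lecture Notes in Math. 311, Springer, 1973, 120--152.

\bibitem[Ho75]{Ho75} M. Hochster, \emph{Topics in the Homological Theory of Modules over Commutative Rings}, CBMS Regional Conf. Ser. Math. 24, Amer. Math. Soc., 1975.

\bibitem[Ho17]{Ho17} M. Hochster, \emph{Homological conjectures and lim Cohen--Macaulay sequences}, in: Homological and Computational Methods in Commutative Algebra, Springer INdAM Ser. 20, 2017, 173--197.

\bibitem[Ka]{Ka} T. Kawasaki, \emph{On arithmetic Macaulayfication of Noetherian rings}, Trans. Amer. Math. Soc. 354 (2002), 123--149.

\bibitem[Lo]{Lo} S. Loepp, \emph{Characterization of completions of excellent domains of characteristic zero}, J. Algebra 265 (2003), 221--228.

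\bibitem[Mat]{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge Univ. Press, 1986.

\bibitem[Ni]{Ni} J. Nishimura, \emph{A few examples of local rings, I}, Kyoto J. Math. 52 (2012), 51--87.

\bibitem[Og]{Og} T. Ogoma, \emph{Cohen Macaulay factorial domain is not necessarily Gorenstein}, Mem. Fac. Sci. Kochi Univ. Ser. A Math. 3 (1982), 65--74.

\bibitem[OAI]{OAI} OpenAI, \emph{A complete local domain without a small Cohen--Macaulay module}, preprint, September 2026, github.com/openai/math.

\bibitem[Ro]{Ro} P. Roberts, \emph{Intersection theorems}, in: Commutative Algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 417--436.

\bibitem[We]{We} D. Weston, \emph{On descent in dimension two and non-split Gorenstein modules}, J. Algebra 118 (1988), 263--275.

\bibitem[Wi]{Wi} R. Wiegand, \emph{Direct-sum decompositions over local rings}, J. Algebra 240 (2001), 83--97.

\end{thebibliography}

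\end{document}
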